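\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bt}{\bar\tau}

\title[Optimal decay for a damped wave equation with absorption]
{Optimal decay rates for the wave equation with space-dependent damping and absorbing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the wave equation with an absorbing power nonlinearity and a damping coefficient comparable to $\langle x\rangle^{-\alpha}$, $0\le\alpha<1$, in the whole space or an exterior domain. For each polynomial weight on the initial data, we determine the decay rate of the energy and the weighted $L^2$-norm up to constant factors, including all borderline cases. The data may be large and may change sign. We also show that the rate for rapidly decaying data is attained by a single smooth compactly supported datum. This settles the optimality problem posed by Wakasugi, and shows that several of the known rates were not optimal.
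\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{dw}
\begin{cases}
u_{tt}-\Delta u+a(x)u_t+|u|^{p-1}u=0,& t>0,\ x\in\Omega,\\
u=0,& t>0,\ x\in\partial\Omega,\\
u(0)=u_0,\quad u_t(0)=u_1,& x\in\Omega,
\end{cases}
\end{equation}
for a real-valued function $u$. Either $\Omega=\R^n$ with $n\ge1$, or $n\ge2$ and $\Omega$ is an exterior domain, that is, a connected open set with nonempty compact complement and $C^2$-boundary. We always assume that $a\in C(\R^n)$ and
\begin{gather}
a_0\langle x\rangle^{-\alpha}\le a(x)\le a_1\langle x\rangle^{-\alpha}
\quad\text{with } a_0,a_1>0,\ \alpha\in[0,1),\label{ass:a}\\
1<p<\infty\quad(n=1,2),\qquad 1<p\le \frac n{n-2}\quad(n\ge3),\label{ass:p}
\end{gather}
where $\langle x\rangle=\sqrt{1+|x|^2}$. The energy
\[
E[u](t)=\int_\Omega e\,dx,\qquad e=\frac12\left(u_t^2+|\nabla u|^2\right)+\frac{|u|^{p+1}}{p+1},
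\]
satisfies $E'=-\int_\Omega au_t^2\,dx$. Our aim is to find the exact decay rate of
\[
Q[u](t)=(1+t)E[u](t)+\int_\Omega a(x)u(t,x)^2\,dx
\]
when, for a given $\lambda\ge0$, the data have finite
\[
I_\lambda[u_0,u_1]=\int_\Omega\left[(u_1^2+|\nabla u_0|^2+|u_0|^{p+1})\langle x\rangle^{\alpha}+u_0^2\langle x\rangle^{-\alpha}\right]\langle x\rangle^{\lambda(2-\alpha)}dx .
\]
The answer involves the exponents
\[
\sigma=\frac{\alpha}{2-\alpha},\qquad \kappa=\frac{n-\alpha}{2-\alpha},\qquad
\mu=\frac{2(1+\sigma)}{p-1}-\kappa,\qquad \nu=\kappa-\frac{2\sigma}{p-1},
\]
and the powers $p_F=1+\frac2{n-\alpha}$ and $p_{subc}=1+\frac{2\alpha}{n-\alpha}$. Note that $\mu+\nu=\frac2{p-1}$, that $\kappa-\mu$ has the sign of $p-p_F$, and that $\nu$ has the sign of $p-p_{subc}$.

We first recall earlier work. For the linear equation, the basic estimates with constant damping are due to Matsumura \cite{Ma76}. When $|x|^\alpha a(x)$ has a positive limit, Todorova and Yordanov \cite{ToYo09} and Sobajima and Wakasugi \cite{SoWa19,SoWa21} obtained the rate $t^{-\kappa+\delta}$ for every $\delta>0$. In two-dimensional exterior domains with constant damping there is a logarithmic gain; see \cite{ISTW,So24}.

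Next, consider \eqref{dw} with $a\equiv1$ and $\Omega=\R^n$. After the work of Kawashima, Nakao and Ono \cite{KNO}, the bound $O(t^{-\mu})$ was proved by Nishihara and Zhao \cite{NZ} and by Ikehata, Nishihara and Zhao \cite{INZ}. Asymptotic profiles, and hence sharp rates, are known under various restrictions on $n$, $p$ or the data. See \cite{Ka00,INZ,Ni06} for $p>p_F$, \cite{HKN06,HN17} for $p=p_F$, and \cite{HKN04,Ham} for $p<p_F$. For $n=1$ and small, slowly decaying data satisfying a positivity condition, Fujiwara and Georgiev \cite{FG} proved upper bounds that agree with those for the heat equation with absorption.

Finally, \eqref{dw} with variable damping was studied for compactly supported data by Todorova and Yordanov \cite{ToYo07} and Nishihara \cite{Ni10}. The work closest to ours is that of Wakasugi \cite[Theorem 1.4]{Wa}, who proved the following for data with $I_\lambda<\infty$.
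\begin{itemize}
\item[(W1)] If $|x|^\alpha a(x)$ has a positive limit and $\lambda<\kappa$, then $Q=O(t^{-\lambda})$.
\item[(W2)] Under \eqref{ass:a}, $Q=O(t^{-\min\{\lambda,\mu,2/(p-1)\}})$, up to a factor $\log t$ or $(\log t)^2$ when the minimum is attained more than once.
\end{itemize}
In \cite[Remark 1.8]{Wa} the optimality of these rates is posed as an open problem, and the case $p<p_F$ is singled out as difficult even for $a\equiv1$.

We use the following standard facts; see \cite[Proposition 1.2 and Appendix A]{Wa}.

\begin{proposition}\label{prop:ex}
For $(u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega)$, problem \eqref{dw} has a unique global mild solution $u\in C([0,\infty);H^1_0)\cap C^1([0,\infty);L^2)$. It depends continuously on the data on bounded time intervals and propagates with speed at most one. If $u_0,u_1\in C_0^\infty(\Omega)$, then $u\in C([0,\infty);H^2)\cap C^1([0,\infty);H_0^1)\cap C^2([0,\infty);L^2)$.
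\end{proposition}

To state the results, put $\tau=2+t$. Let $\ell(t)=\log\tau$ if $\Omega$ is a two-dimensional exterior domain, and $\ell(t)=1$ otherwise. Define
\begin{gather*}
J(t)=1+\int_0^t(2+s)^{\sigma-\kappa(p-1)}\ell(s)^{1-p}\,ds,\qquad \psi(t)=J(t)^{-1/(p-1)},\\
\cR_\infty(t)=\tau^{-\kappa}\ell(t)^{-2}\psi(t)^2 .
\end{gather*}
Explicitly, with $\asymp$ denoting two-sided bounds by positive constants,
\[
\cR_\infty(t)\asymp
\begin{cases}
\tau^{-\mu}&(p<p_F),\\
\tau^{-\kappa}(\log\tau)^{-(n-\alpha)}&(p=p_F,\ \ell=1),\\
\tau^{-1}(\log\tau\cdot\log\log(2+\tau))^{-2}&(p=p_F,\ \ell=\log\tau,\ \alpha=0),\\
\tau^{-\kappa}\ell^{-2}&(\text{all other cases}).
\end{cases}
\]
For $\lambda\in[0,\infty)$ we set
\[
\cR_\lambda(t)=
\begin{cases}
\tau^{-\lambda/\sigma}+\tau^{-\mu}&\text{(a) }\ \lambda<\mu,\ p<p_{subc},\\
\tau^{-\lambda/\sigma}+\tau^{-\mu}\log\tau&\text{(b) }\ \lambda<\mu,\ p=p_{subc},\\
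\tau^{-\lambda/\sigma}+\tau^{-\lambda(\mu+\nu)/(\lambda+\nu)}&\text{(c) }\ \lambda<\mu,\ p>p_{subc},\\
\tau^{-\lambda}&\text{(d) }\ \lambda=\mu\ \text{ or }\ \mu<\lambda<\kappa,\\
\tau^{-\kappa}\log\tau&\text{(e) }\ \mu<\lambda=\kappa,\\
\cR_\infty(t)&\text{(f) }\ \lambda>\max\{\kappa,\mu\}.
\end{cases}
\]
The term $\tau^{-\lambda/\sigma}$ is omitted when $\alpha=0$. The six cases cover all pairs $(p,\lambda)$.

\begin{theorem}\label{thm1}
Assume \eqref{ass:a} and \eqref{ass:p}, and let $\lambda\ge0$ and $I_*>0$. There is $C=C(\Omega,a,p,\lambda,I_*)>0$ such that, for all $t\ge0$,
\[
C^{-1}\cR_\lambda(t)\le\sup_{I_\lambda[u_0,u_1]\le I_*}Q[u](t)\le C\cR_\lambda(t).
\]
Here $u$ is the mild solution of \eqref{dw} with data $(u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega)$.
\end{theorem}

The rates cannot be improved for individual solutions either.

\begin{theorem}\label{thm2}
Assume \eqref{ass:a} and \eqref{ass:p}.
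\begin{itemize}
\item[(i)] There are $u_0,u_1\in C_0^\infty(\Omega)$ whose solution satisfies, for all large $t$,
\[
\int_\Omega a\,u(t)^2dx\asymp\cR_\infty(t),\qquad (1+t)E[u](t)\asymp\cR_\infty(t).
\]
\item[(ii)] Let $\lambda\ge0$, and let $\omega(t)>0$ tend to zero as $t\to\infty$. There are data in $H_0^1(\Omega)\times L^2(\Omega)$ with $I_\lambda<\infty$ such that
\[
\limsup_{t\to\infty}\frac{Q[u](t)}{\omega(t)\cR_\lambda(t)}=\infty .
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} improves (W1) and (W2) in the following ways.
\begin{itemize}
\item[(1)] No limit of $|x|^\alpha a(x)$ is needed, and the endpoint rate $t^{-\kappa}$ is reached. At $p=p_F$, and in two-dimensional exterior domains, the exact logarithmic gain is found.
\item[(2)] For $\lambda\ge\mu$ and $p<p_F$ the rate is always $t^{-\mu}$. If $p<p_{subc}$, this is better by a power than the rate $t^{-2/(p-1)}$ of \cite{Ni10,Wa}. Thus $p_{subc}$ is not a critical exponent for rapidly decaying data.
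\item[(3)] For $0<\lambda<\mu$ the true rate is better than $t^{-\lambda}$ by a power. For $n=1$ and $\alpha=0$, the exponent in (c) is the one found for special data in \cite{FG}.
\end{itemize}
We keep the range \eqref{ass:p} of \cite{Wa}, and we make no claim about asymptotic profiles.
\end{remark}

The proof starts from the weighted energy method, with the multipliers used in \cite{INZ,Wa}. We choose the weight so that the only term of bad sign is a local $L^2$-norm. An inequality of Nash type (cf.\ \cite{Nash}) reduces this term to an integral over an annulus. When absorption dominates, that integral is controlled by the nonlinearity. Otherwise we control it in $L^1$ by a hyperbolic version of Kato's inequality \cite{Kato}, whose error involves only $u_t^2$ and is of lower order. For Theorem \ref{thm2} (i), we show that the solution stays above a strict, sign-changing subsolution of the parabolic equation, up to a negligible error. Its positive part is a function of $t$ times a solution of the linear heat equation. This form is classical for the heat equation with absorption (cf.\ \cite{GV}).

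Section 2 collects preliminaries. The upper bounds in Theorem \ref{thm1} are proved in Sections 3 and 4, and the lower bounds in Section 5. Section 6 contains the proof of Theorem \ref{thm2}.

Positive constants $c,C$ may change from line to line. An integral without limits is taken over $\Omega$, and functions in $H_0^1(\Omega)$ are extended by zero. Inside a time integral, $\tau$, $\ell$, etc.\ are evaluated at the integration variable. We write $f(u)=|u|^{p-1}u$ and $s_+=\max\{s,0\}$.

\section{Preliminaries}

Put
\begin{gather*}
r=\langle x\rangle^{2-\alpha},\qquad \Theta=\tau+r,\qquad \theta=1-\sigma>0,\\
B(\rho)=\{x;\ r\le\rho\},\qquad A_K(t)=\{x;\ \tau/K\le r\le K\tau\}.
\end{gather*}
By direct computation,
\begin{equation}\label{basic}
a\asymp r^{-\sigma},\qquad|\nabla r|^2\le Car,\qquad\Delta r\asymp a,\qquad|B(\rho)|\le C\rho^{\kappa+\sigma}.
\end{equation}
In particular, $a\ge c\Theta^{-\sigma}\ge c/\Theta$. Integrals of powers of $r$ and $\Theta$ are always estimated by \eqref{basic} and a dyadic decomposition in $r$.

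We call a solution \emph{regular} if its data belong to $C_0^\infty(\Omega)$. It then has bounded support on bounded time intervals, which justifies the computations below. Data with $I_\lambda<\infty$ can be approximated in $H_0^1\times L^2$ by such data, with convergence of $I_\lambda$: first cut off and then smooth, as in \cite[Section 3.2]{Wa}. By Proposition \ref{prop:ex}, it suffices to prove the upper bounds for regular solutions. From now on $u$ is regular unless stated otherwise.

Let $h\equiv1$ if $\Omega=\R^n$. Otherwise let $h\in C^1(\overline\Omega)$ be the positive harmonic function that vanishes on $\partial\Omega$ and, at infinity, satisfies $h\to1$ if $n\ge3$ and $h=\log|x|+O(1)$ if $n=2$. Then $\nabla h$ is bounded, and for each $K>1$,
\begin{equation}\label{h}
h\le C\ell(t)\log(2+r/\tau)\ \text{ in }\Omega,\qquad h\asymp\ell(t)\ \text{ on }A_K(t)\text{ for large }t .
\end{equation}

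\begin{lemma}\label{lem:nash}
For every $\ep>0$ there are $K,C>1$ such that, for $\rho\ge2$ and $v\in H^1(\R^n)$,
\[
\int_{B(\rho)}av^2\le\ep\rho\int_{B(\rho)}|\nabla v|^2+C\rho^{-\kappa}\Big(\int_{B(\rho)\setminus B(\rho/K)}a|v|\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $B$ be the unit ball. Choose $q>2n/(n-\alpha)$ such that $H^1(B)\subset L^q(B)$ is compact. The inequalities of H\"older, Ehrling and Poincar\'e give
\[
\int_B|y|^{-\alpha}v^2\le C\|v\|_{L^q(B)}^2\le\ep\|\nabla v\|_{L^2(B)}^2+C_\ep\|v\|_{L^1(B)}^2 .
\]
Since $\|v\|_{L^1(|y|<\delta)}^2\le C\delta^n\int_B|y|^{-\alpha}v^2$, for small $\delta$ we may replace $L^1(B)$ by $L^1(\delta<|y|<1)$, at the cost of enlarging the constants by a fixed factor. The set $B(\rho)$ is a ball of radius $d\asymp\rho^{1/(2-\alpha)}$, on which $cd^{-\alpha}\le a\le C|x|^{-\alpha}$. The substitution $x=d\cdot y$ gives the claim.
\end{proof}

We next construct the weight. Fix $k\ge1$ with $k\sigma\le1$, and fix $l\ge0$. For $1\le R\le\infty$ put
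\[
w(s)=\min\{s,R\}^l,\qquad\text{so that}\qquad 0\le sw'(s)\le lw(s).
\]
Constants may depend on $k$ and $l$, but never on $R$. For $\Lambda\ge1$ and $t_0\ge2$ let
\[
\rho(t)=\Lambda t_0(1+t/t_0)^k,\qquad\Psi=\max\{\rho,\ r-\rho\},\qquad W=w(\Psi).
\]
Then $\Psi\ge\rho$, $r\le2\Psi$, $W\asymp w(\tau^k+r)$, and
\begin{equation}\label{rho}
\rho'\ge\Lambda,\qquad \rho'/\rho\le k/\tau,\qquad\rho'\rho^{\sigma-1}\le\ep_0:=k\Lambda^\sigma t_0^{\sigma-1}.
\end{equation}

\begin{lemma}\label{lem:W}
If first $\Lambda$ and then $t_0$ are taken large, there is $K>1$ such that, almost everywhere,
\[
aW_t+\frac{|\nabla W|^2+W_t^2}{W}\le Cl\,\tau^{-1}w(\tau^k)\,a\,\mathbf 1_{B(K\tau^k)} .
\]
\end{lemma}

\begin{proof}
We have $1\le Ca\Psi^\sigma$ and $|\nabla r|^2\le Ca\Psi$, with $C$ independent of $\Lambda$ and $t_0$. Where $r>2\rho$, the left-hand side is therefore at most
\[
w'(\Psi)\Big(-a\rho'+l\,\frac{|\nabla r|^2+\rho'^2}{\Psi}\Big)\le aw'(\Psi)\left(-\rho'+Cl+Cl\ep_0\rho'\right).
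\]
This is nonpositive if $\Lambda\ge2Cl$ and $Cl\ep_0\le1/2$. Where $r<2\rho$, we have $\nabla W=0$, $0\le W_t\le lkW/\tau$, and $W_t^2/W\le Cl\ep_0aW_t$. Since $\rho\asymp\tau^k$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}: first part}

In this section we derive the weighted energy estimate and the upper bounds that come from absorption. Define
\begin{align*}
X(t)&=\int\left[(\tau+r^\sigma)e+au^2\right]w(\tau^k+r),\\
D(t)&=\int\left(e+\tau au_t^2\right)w(\tau^k+r).
\end{align*}
When $k=1$ and $R=\infty$, the weight is $\Theta^l$, and we write $X_l$ and $D_l$.

\begin{lemma}\label{lem:en}
For $0\le s\le t$,
\[
X(t)+\int_s^tD\le CX(s)+Cl\int_s^t\tau^{-1}w(\tau^k)\int_{B(K\tau^k)}au^2 .
\]
\end{lemma}

\begin{proof}
Let $V>0$ be a locally Lipschitz weight. Multiplying the equation by $u_tV$ and using the Schwarz inequality on $u_t\nabla u\cdot\nabla V$, we get
\begin{equation}\label{E1}
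\frac d{dt}\int eV\le-\frac12\int au_t^2V+\int e\Big(V_t+\frac{|\nabla V|^2}{aV}\Big).
\end{equation}
Multiplying the equation by $2uW$ and using the Schwarz inequality on $2u\nabla u\cdot\nabla W$ and $2uu_tW_t$, we get
\begin{equation}\label{E0}
\frac d{dt}\int(2uu_t+au^2)W\le\int(4u_t^2-2e)W+\int u^2\Big(aW_t+\frac{|\nabla W|^2+W_t^2}W\Big).
\end{equation}
Take $V=(C_0\Psi^\sigma+\delta\tau)W$, where $C_0$ is independent of $\Lambda,t_0$ and satisfies $C_0a\Psi^\sigma\ge8$. By \eqref{basic}, \eqref{rho} and $\rho'\ge1$,
\[
V_t+\frac{|\nabla V|^2}{aV}\le\delta W+C\frac{\rho'}\Psi V\le\left(\delta+CC_0\ep_0+Ck\delta\right)W\le W,
\]
provided that $\delta$ is small and $t_0$ is large. Put $F=\int eV+\int(2uu_t+au^2)W$. Since $2|uu_t|\le\frac12au^2+\frac12C_0\Psi^\sigma e$ and $k\sigma\le1$, we have $F\asymp X$. Adding \eqref{E1} and \eqref{E0} and using Lemma \ref{lem:W}, we obtain
\[
F'+\int\Big(e+\frac\delta2\tau au_t^2\Big)W\le Cl\,\tau^{-1}w(\tau^k)\int_{B(K\tau^k)}au^2 .
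\]
Integration over $[s,t]$ completes the proof.
\end{proof}

The choice $l=0$ gives
\begin{equation}\label{l0}
Q(t)+\int_0^tD_0\le CI_0 .
\end{equation}

\begin{lemma}\label{lem:en2}
Let $0\le s\le t$. If $k=1$, then for some $K>1$,
\begin{equation}\label{enL1}
X(t)+\int_s^tD\le CX(s)+C\int_s^t\tau^{-\kappa-1}w(\tau)\Big(\int_{A_K}a|u|\Big)^2 .
\end{equation}
For general $k$, with $H_k(t)=\tau^{-\mu-\nu}\int_\tau^{2\tau^k}y^{\nu-1}dy$,
\begin{equation}\label{enH}
X(t)+\int_s^tD\le CX(s)+C\int_s^t\tau^{-1}w(\tau^k)H_k .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{enL1}, apply Lemma \ref{lem:nash} with $\rho=K\tau$ to the last term in Lemma \ref{lem:en}, and absorb the gradient term into $D$.

For \eqref{enH}, Lemma \ref{lem:nash} with $\rho=\tau$ and the Schwarz inequality give
\[
\tau^{-1}\int_{B(K\tau^k)}au^2\le\ep\int|\nabla u|^2+C\int_{\tau/K'<r\le K\tau^k}\tau^{-1}au^2 .
\]
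By Young's inequality,
\[
C\tau^{-1}au^2\le\ep|u|^{p+1}+C'(a/\tau)^{\frac{p+1}{p-1}}\le\ep|u|^{p+1}+C''\tau^{-1-\mu-\nu}r^{\nu-\kappa-\sigma}.
\]
The integral of the last term over $\{\tau/K'<r\le K\tau^k\}$ is at most $C\tau^{-1}H_k$. The terms with $\ep$ are absorbed into $D$.
\end{proof}

Observe that $H_k\asymp\tau^{-\mu}$ if $k=1$ or $\nu<0$, that $H_k\asymp\tau^{-\mu}\log\tau$ if $k>1$ and $\nu=0$, and that $H_k\asymp\tau^{-\mu-\nu+k\nu}$ if $\nu>0$. In particular, for $l>\mu_+$,
\begin{equation}\label{enmu}
X_l(t)+\int_s^tD_l\le CX_l(s)+C\tau^{l-\mu}.
\end{equation}

\begin{proof}[Proof of the upper bound when $\lambda\le\mu$ or $p<p_F$]
Fix $T\ge0$, and take $R=(2+T)^k$ and $l=\lambda+|\mu|+1$. Then $X(T)\ge R^lQ(T)$. Since $w(s)\le R^{l-\lambda}s^\lambda$, we also have $X(0)\le CR^{l-\lambda}I_\lambda$. The last integral in \eqref{enH}, taken over $[0,T]$, is at most $CR^lH_k(T)$. Hence, for every admissible $k$ and all $t\ge0$,
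\[
Q(t)\le CI_\lambda\tau^{-k\lambda}+CH_k(t).
\]
If $\lambda\ge\mu$, take $k=1$. This gives $Q\le C\tau^{-\mu}$, which is the claim for $\lambda=\mu$ and for case (f) with $p<p_F$. In cases (a) and (b), take $k=1/\sigma$. In case (c), take
\[
k=\min\{1/\sigma,k_*\},\qquad k_*=\frac{\mu+\nu}{\lambda+\nu}>1 .
\]
Then $H_k\le C\tau^{-k\lambda}\asymp\cR_\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: second part}

The remaining upper bounds rest on $L^1$-estimates. For a function $\phi\ge0$ put
\[
Y_\lambda(s;\phi)=\sup_{t\ge s}\int u_t^2\Theta^{\lambda+\sigma}\phi+\int_s^\infty\!\!\int u_t^2\Theta^\lambda\phi .
\]

\subsection{An inequality of Kato type}

\begin{lemma}\label{lem:kato}
Let $\lambda,\eta>0$ and $\xi=\eta\Theta^{-\lambda}$. Let $0\le\phi\in C^1(\overline\Omega)\cap C^2(\Omega)$ with $\Delta\phi$ bounded. Then, for $0\le s\le t$,
\begin{align*}
\int a|u(t)|\phi+\frac12\int_s^t\!\!\int(|u|^p-\xi^p)_+\phi
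&\le\int a|u(s)|\phi+\int_s^t\!\!\int|u||\Delta\phi|\\
&\quad+C\eta\int a\Theta(s)^{-\lambda}\phi+\frac C\eta Y_\lambda(s;\phi),
\end{align*}
where $C$ does not depend on $\eta$ or $\phi$.
\end{lemma}

\begin{proof}
Put $\cL=\partial_t^2-\Delta+a\partial_t$, $U=\sqrt{u^2+\xi^2}$ and $G=U-\xi$. The chain rule gives
\[
\cL G=\frac uU\cL u+\Big(\frac\xi U-1\Big)\cL\xi+\frac{(\xi u_t-u\xi_t)^2-|\xi\nabla u-u\nabla\xi|^2}{U^3}.
\]
The last fraction is at most $(u_t^2+\xi_t^2)/\xi$. By \eqref{basic}, $|\cL\xi|+\xi_t^2/\xi\le Ca\xi/\Theta$. Since $\cL u=-f(u)$ and $|u|^{p+1}/U\ge\frac12(|u|^p-\xi^p)_+$, we obtain
\begin{equation}\label{kato}
\cL G+\frac12(|u|^p-\xi^p)_+\le\frac{Ca\xi}\Theta+\frac{u_t^2}\xi .
\end{equation}
The function $G(t)$ lies in $W^{2,1}(\Omega)$ and has bounded support. Both $G$ and
\[
\nabla G=\frac uU\nabla u+\Big(\frac\xi U-1\Big)\nabla\xi
\]
have zero trace on $\partial\Omega$. Thus $\int\phi\Delta G=\int G\Delta\phi$. Moreover $(|u|-\xi)_+\le G\le|u|$ and $|G_t|\le|u_t|+|\xi_t|$, so that
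\[
\big|aG+G_t-a|u|\big|\le|u_t|+Ca\xi\le Ca\xi+C\eta^{-1}u_t^2\Theta^{\lambda+\sigma}.
\]
Now multiply \eqref{kato} by $\phi$, integrate over $(s,t)\times\Omega$, and use $\int_s^\infty\xi\Theta^{-1}dt=\xi(s)/\lambda$.
\end{proof}

\subsection{The case $\lambda\le\kappa$}
Put $\Sigma_\lambda(t)=\tau^{\kappa-\lambda}$ for $\lambda<\kappa$, and $\Sigma_\kappa(t)=\log\tau$.

\begin{lemma}\label{lem:boot}
For $0\le\lambda<\kappa+\theta$ we have
\begin{equation}\label{Y}
Y_\lambda(0;1)\le CI_\lambda .
\end{equation}
For $0<\lambda\le\kappa$, $K>1$ and $0\le l<\lambda$ we have
\begin{equation}\label{L1}
\Big(\int_{A_K(t)}a|u(t)|\Big)^2\le CI_\lambda\Sigma_\lambda(t),\qquad\int_0^\infty D_l\le CI_\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E1} with $V=\Theta^{\lambda+\sigma}$,
\begin{equation}\label{YD}
Y_\lambda(0;1)\le CI_\lambda+C\int_0^\infty D_{(\lambda-\theta)_+}.
\end{equation}
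Together with \eqref{l0}, this proves \eqref{Y} for $\lambda\le\theta$.

Suppose that \eqref{Y} holds for some $\lambda\in(0,\kappa]$. Fix $T$ and let $\phi=(1+r/(2+T))^{-\kappa-1}$. Then
\[
|\Delta\phi|\le\frac{Ca\phi}{2+T},\qquad\int ar^{-\lambda}\phi\le C\Sigma_\lambda(T),\qquad\int a|u_0|\phi\le C(I_\lambda\Sigma_\lambda(T))^{1/2}.
\]
Apply Lemma \ref{lem:kato} with $s=0$ and $\eta=(I_\lambda/\Sigma_\lambda(T))^{1/2}$. For $t\le T$ we find
\[
\int a|u(t)|\phi\le C(I_\lambda\Sigma_\lambda(T))^{1/2}+\frac C{2+T}\int_0^t\!\!\int a|u|\phi .
\]
Gronwall's inequality gives the first estimate in \eqref{L1} at time $T$. The second one then follows from \eqref{enL1} with $R=\infty$.

By \eqref{YD} and the monotonicity of $I_\lambda$ in $\lambda$, estimate \eqref{Y} now holds for all exponents in $[\lambda,\lambda+\theta)$. Finitely many such steps prove the lemma.
\end{proof}

Use \eqref{enL1} with $R=2+T$ and $l=\kappa+1$. By \eqref{L1},
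\[
R^{\kappa+1}Q(T)\le CR^{\kappa+1-\lambda}I_\lambda+CRI_\lambda\Sigma_\lambda(T).
\]
Thus $Q\le CI_\lambda\tau^{-\kappa}\Sigma_\lambda$ for $0<\lambda\le\kappa$. With \eqref{l0}, this completes the upper bounds in cases (d) and (e).

\subsection{The case $\lambda>\kappa$}
Put $N(t)=\int a|u(t)|h$. Choose $\delta>0$ with $\kappa+4\delta<\min\{\lambda,\kappa+\theta\}$. We apply Lemma \ref{lem:kato} with $\phi=h$ and $\xi=I_\lambda^{1/2}\Theta^{-\kappa-2\delta}$. Since $h\le C\Theta^\delta$, estimate \eqref{Y} gives $Y_{\kappa+2\delta}(s;h)\le CI_\lambda(2+s)^{-\delta}$. Hence
\begin{equation}\label{mono}
N(t)+\frac12\int_s^t\!\!\int(|u|^p-\xi^p)_+h\le N(s)+CI_\lambda^{1/2}(2+s)^{-\delta}.
\end{equation}
As $N(0)\le CI_\lambda^{1/2}$, we get $N\le CI_\lambda^{1/2}$ for all times.

In \eqref{enL1} with $R=\infty$, we use \eqref{h} for large times and \eqref{l0} for bounded times. This yields
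\begin{equation}\label{XN}
X_\lambda(t)\le CI_\lambda+C\int_0^t\tau^{\lambda-\kappa-1}\ell^{-2}N^2 .
\end{equation}
Therefore, for every $p$ and every $\lambda>\kappa$,
\begin{equation}\label{lin}
X_\lambda(t)\le CI_\lambda\tau^{\lambda-\kappa}\ell^{-2}.
\end{equation}
Since $Q\le\tau^{-\lambda}X_\lambda$, this is the upper bound in case (f) for $p>p_F$.

For the critical power, and again in Section 5, we need two consequences of \eqref{h} and the Schwarz inequality. For $l>\kappa$ and $K\ge1$,
\begin{align}
\int_{r>K\tau}(a|u|+|u_t|)h&\le CK^{-(l-\kappa)/4}\,\ell\,\tau^{(\kappa-l)/2}X_l^{1/2},\label{tail}\\
\int_{r\le K\tau}(a|u|+|u_t|)h&\le C_K\,\ell\,\tau^{\kappa/2}\Big(\int au^2+\tau^\sigma E\Big)^{1/2},\label{core}
\end{align}
where $C$ is independent of $K$.

\begin{proof}[Proof of the upper bound in case {\rm(f)} for $p=p_F$]
Here $\kappa(p-1)=1+\sigma$, and constants may depend on $I_*$. We have $\int_s^\infty\!\int\xi^ph\le C(2+s)^{-\delta}\le C\psi(s)$. So \eqref{mono} gives
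\begin{equation}\label{mono2}
N(t)+\frac12\int_s^t\!\!\int|u|^ph\le N(s)+C_1\psi(s).
\end{equation}
Fix $T$, and let $m=\max_{[0,T]}N/\psi$ be attained at $t_*$. We bound $m$ independently of $T$. We may assume $m>1+2N(0)$.

By \eqref{XN}, $X_\lambda\le Cm^2\tau^{\lambda-\kappa}\ell^{-2}\psi^2$ on $[0,T]$. By \eqref{tail}, there is $K$, independent of $m$ and $T$, such that $\int_{r>K\tau}a|u|h\le m\psi/4$ on $[0,T]$. At any such time with $N\ge m\psi/2$, H\"older's inequality gives
\[
(m\psi/4)^p\le\Big(\int_{B(K\tau)\cap\Omega}a^{\frac p{p-1}}h\Big)^{p-1}\int|u|^ph\le C\tau\ell^{p-1}\int|u|^ph .
\]
Since $-(p-1)\psi'=\psi^p\tau^{-1}\ell^{1-p}$, this means $\frac12\int|u|^ph\ge-cm^p\psi'$.

Let $s$ be the last time before $t_*$ at which $N=m\psi/2$. Then \eqref{mono2} yields
\[
m\psi(t_*)+cm^p\left(\psi(s)-\psi(t_*)\right)\le(m/2+C_1)\psi(s).
\]
If $cm^{p-1}\ge1$, the left-hand side is at least $m\psi(s)$, and so $m\le2C_1$. In either case $m$ is bounded. Thus $N\le C\psi$, and \eqref{XN} gives $Q\le C\cR_\infty$.
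\end{proof}

\section{Proof of Theorem \ref{thm1}: lower bounds}

Since $E(t)\ge e^{-Ct}E(0)$, only large times need to be considered. We write $\bt=2+T$. The mass $M(t)=\int(au+u_t)h$ satisfies
\begin{equation}\label{mass}
M'(t)=-\int f(u)h .
\end{equation}

\subsection{Case (f)}\label{sec:f}
Fix $g\in C_0^\infty(\Omega)$ with $\int gh=1$, and take the data $(0,\eta g)$ with $\eta>0$. By \eqref{lin}, $X_l\le C_l\eta^2\tau^{l-\kappa}\ell^{-2}$ for all $l>\kappa$. For $\tilde u(y)=u(t,\tau^{1/(2-\alpha)}y)$, this implies
\[
\|\langle y\rangle^j\tilde u\|_{H^1(\R^n)}\le C_j\eta\tau^{-\kappa}\ell^{-1}\qquad\text{for all }j\ge0 .
\]
We use \eqref{h}, together with H\"older's inequality if $p\le2$ and Sobolev's inequality if $p>2$. We obtain
\[
\int|u|^ph\le C\tau^{\kappa+\sigma}\ell\,(\eta\tau^{-\kappa}\ell^{-1})^p=C\eta^pJ'(t).
\]
Hence $M(t)\ge\eta-C\eta^pJ(t)$. Let $\eta=\gamma\psi(T)$ with a small fixed $\gamma>0$. Then $I_\lambda\le I_*$ and $M(T)\ge\eta/2$. By \eqref{tail} with a large fixed $K$, and by \eqref{core},
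\begin{equation}\label{lowf}
\int au^2+\tau^\sigma E\ge c\eta^2\tau^{-\kappa}\ell^{-2}\qquad\text{at }t=T.
\end{equation}
Thus $Q(T)\ge c\cR_\infty(T)$, as required.

\subsection{Cases (a)--(e)}
The lower bound is the case $g=0$ of the next proposition. A general $g$ is needed for Theorem \ref{thm2}.

\begin{proposition}\label{prop:low}
Suppose that one of {\rm(a)--(e)} holds. Let $g\in C_0^\infty(\Omega)$ and $\delta\in(0,1)$. There is $c>0$ such that, for each large $T$, one can find $g_T\in C_0^\infty(\Omega)$ with $I_\lambda[0,g_T]\le\delta$ for which the solution with data $(0,g+g_T)$ satisfies $Q(T)\ge c\cR_\lambda(T)$.
\end{proposition}

\begin{proof}
Fix a nonzero $\zeta\in C_0^\infty((1,2))$ with $\zeta\ge0$, and put $\zeta_\rho=\zeta(r/\rho)$. For large $\rho$ we have $\zeta_\rho\in C_0^\infty(\Omega)$ and
\[
\int a\zeta_\rho\asymp\int a\zeta_\rho^2\asymp\rho^\kappa,\qquad\int|\nabla\zeta_\rho|^2\le C\rho^{\kappa-1},\qquad\int\zeta_\rho^{p+1}\le C\rho^{\kappa+\sigma}.
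\]

\emph{Step 1: cases {\rm(a)--(c)} when $\sigma>0$ and $\cR_\lambda\asymp\tau^{-\lambda/\sigma}$.}
Let $\rho=\bt^{1/\sigma}$, and let $g_T$ be the multiple of $\zeta_\rho$ with $I_\lambda[0,g_T]=\delta$. On its support, $|x|\asymp\bt^{1/\alpha}$, which is much larger than $T$. By finite propagation, on $[0,T]$ the solution is the sum of the two solutions with data $(0,g)$ and $(0,g_T)$, and their supports are disjoint. On the support of the second one, $a\le C/\bt$, so its energy satisfies $E'\ge-CE/\bt$. Its initial energy is at least $c\delta\rho^{-\lambda-\sigma}$. Thus $Q(T)\ge c\delta\bt^{-\lambda/\sigma}$.

\emph{Step 2: the remaining cases among {\rm(a)--(d)}.}
Let $\gamma\in(0,1)$ be small and $\Lambda>1$ large. We take
\[
g_T=r^{-\sigma}\phi,\qquad\phi=\sum_j(q_j\rho_j^{-\kappa})^{1/2}\zeta_{\rho_j},\qquad\rho_j=2^j\rho_0,
\]
with the following choices.
\begin{itemize}
\item In (a) and (d), there is one term, with $\rho_0=\Lambda\bt$ and $q_0=\gamma\Lambda^{-\lambda-|\nu|}\bt^{-\max\{\lambda,\mu\}}$.
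\item In (b), fix $k>1$ with $k\sigma\le1$ and $k\lambda<\mu$. Take $\rho_0=\Lambda\bt$, all $j\ge0$ with $\rho_j\le\bt^k$, and $q_j=\gamma\bt^{-\mu}$.
\item In (c), we may assume $k_*\sigma\le1$ by Step 1. There is one term, with $\rho_0=\bt^{k_*}$ and $q_0=\gamma\rho_0^{-\lambda}$.
\end{itemize}
Put $q=\int g_T\phi\asymp\sum q_j$. In each case, for large $T$,
\begin{gather*}
\rho_j\ge\Lambda\bt,\qquad\rho_j^\sigma\le\bt,\qquad q_j\le\gamma\bt^{-\mu-\nu}\rho_j^\nu,\\
I_\lambda[0,g_T]\le C\sum q_j\rho_j^\lambda\le C\gamma,\qquad q\ge c\gamma\Lambda^{-\lambda-|\nu|}\cR_\lambda(T).
\end{gather*}
The first line implies
\[
\int\phi^2\le C\bt q,\qquad T\int(|\nabla\phi|^2+\phi^{p+1})\le C\left(\Lambda^{-1}+\gamma^{(p-1)/2}\right)q .
\]

Apply Lemma \ref{lem:en} with $k=1$, $R=\rho_0$ and $l=\lambda+|\mu|+|\nu|+1$. We have $X(0)\le C\rho_0^lq+C_g$. The upper bound already proved gives $\int_0^T\tau^{l-1}Q\le C_g\bt^l\cR_\lambda(T)$. Therefore
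\[
\int_0^T\!\!\int_{r\ge\rho_0}e\le Cq+C_g\Lambda^{-l}\cR_\lambda(T),
\]
where $C$ and $C_g$ are independent of $\gamma$, $\Lambda$ and $T$.

Now test the equation with $\phi$ and use Young's inequality. Since $g\phi=0$ for large $T$, we get, for any $\ep>0$,
\begin{align*}
\Big|\int(au+u_t)(T)\phi-q\Big|&=\Big|\int_0^T\!\!\int(\nabla u\cdot\nabla\phi+f(u)\phi)\Big|\\
&\le\ep\left(Cq+C_g\Lambda^{-l}\cR_\lambda(T)\right)+C_\ep\left(\Lambda^{-1}+\gamma^{(p-1)/2}\right)q .
\end{align*}
Choose $\ep$ small, then $\gamma$ small, and then $\Lambda$ large. Since $l>\lambda+|\nu|$, we can make the right-hand side at most $q/2$, and also $I_\lambda[0,g_T]\le\delta$. The Schwarz inequality gives $q/2\le Cq^{1/2}Q(T)^{1/2}$. Hence $Q(T)\ge cq\ge c'\cR_\lambda(T)$.

\emph{Step 3: case {\rm(e)}.} Take
\[
g_T=\gamma(\log\bt)^{-1/2}\,r^{-\sigma}\sum_{\bt^{1/2}\le2^j\le\bt}2^{-j\kappa}\zeta_{2^j}.
\]
For small fixed $\gamma$ and large $T$,
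\[
I_\kappa[0,g_T]\le\delta,\qquad I_{\kappa+1}[0,g_T]\le C\bt,\qquad M(0)\ge c\,\ell(T)(\log\bt)^{1/2}.
\]
Since $p>p_F$, there is $l<\kappa$ with $lp>\kappa+\sigma+1$. By H\"older's inequality and \eqref{L1},
\[
\int_0^\infty\!\!\int|u|^ph\le C\Big(\int_0^\infty D_l\Big)^{\frac p{p+1}}\Big(\int_0^\infty\!\!\int h^{p+1}\Theta^{-lp}\Big)^{\frac1{p+1}}\le C_g .
\]
By \eqref{mass}, $M(T)\ge M(0)/2$ for large $T$. By \eqref{enL1} and \eqref{L1}, $X_{\kappa+1}(T)\le C_g\bt\log\bt$. Now \eqref{tail} with $l=\kappa+1$ and a large fixed $K$, together with \eqref{core}, gives $Q(T)\ge c\bt^{-\kappa}\log\bt$.
\end{proof}

The proof of Theorem \ref{thm1} is complete.

\section{Proof of Theorem \ref{thm2}}

\subsection{Parabolic comparison functions}
Put $\cP=a\partial_t-\Delta$ and $b_0(t)=\tau^{-\kappa}\ell^{-1}$.

\begin{lemma}\label{lem:bar}
Let $b(t)>0$ be smooth with $|\tau b'|\le(m-2)b$ for some $m>2$. There are $K>1$ and a smooth function $S$ such that
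\[
S\asymp b\,(\tau/\Theta)^m,\qquad|S_t|\le CS/\tau,\qquad\cP S\ge\frac{aS}\tau-\frac{Cab}\tau\mathbf 1_{A_K(t)}.
\]
\end{lemma}

\begin{proof}
Let $s_0\in(0,1/2)$. Choose a smooth $\Phi>0$ on $[0,\infty)$ with $\Phi(s)=2-s/s_0$ for $s\le s_0$ and $\Phi(s)=s^{-m}$ for $s\ge1$. Set $S=b\,\Phi(s)$ with $s=r/\tau$. Then
\[
\frac\tau{ab}\cP S=\frac{\tau b'}b\Phi-s\Phi'-\frac{\Delta r}a\Phi'-\frac{|\nabla r|^2}{a\tau}\Phi'' .
\]
For $s\le s_0$, this is at least $-2m+c/s_0$ by \eqref{basic}, and so exceeds $\Phi$ if $s_0$ is small. For $s\ge1$, it is at least $(2-C/s)\Phi$, and so exceeds $\Phi$ for large $s$. In the remaining compact range of $s$ it is bounded. The other two properties are immediate.
\end{proof}

We use the Harnack inequality of Krylov and Safonov \cite{KS} in the following form. Let $P\ge0$ be a $W^{2,1}_{n+1,\mathrm{loc}}$ solution of $\tilde a(y)P_s=\Delta_yP$ in $(s_1,s_2)\times\mathcal O$, where $\mathcal O$ is a domain and $\tilde a$ lies between two positive constants. If $\mathcal O'\Subset\mathcal O$ and $s_1<s'<s''<s_2$, then $\sup_{\mathcal O'}P(s')\le C\inf_{\mathcal O'}P(s'')$. The constant depends only on the bounds for $\tilde a$, the sets, and the separation of the times.

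\begin{lemma}\label{lem:P}
There is a solution $P\ge0$ of $\cP P=0$ in $(0,\infty)\times\Omega$, vanishing on $\partial\Omega$, with the following properties.
\begin{itemize}
\item[(i)] $P\le C_mb_0(\tau/\Theta)^m$ for every $m\ge0$.
\item[(ii)] For every $K>1$, $P\ge c_Kb_0$ on $A_K(t)$ for all large $t$.
\item[(iii)] For $t\ge1$ and $j\ge0$,
\[
\int aP_t^2\le C\tau^{\kappa-2}b_0^2,\qquad\int|\nabla P|^2\Theta^j\le C_j\tau^{j+\kappa-1}b_0^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal A=-a^{-1}\Delta$ be the self-adjoint operator in $L^2(\Omega,a\,dx)$ defined by the closure of the form $\int|\nabla v|^2$ on $C_0^\infty(\Omega)$. Take $0\le\varphi\in C_0^\infty(\Omega)$ with $\int a\varphi h=1$, and put $P=e^{-t\mathcal A}\varphi$. The semigroup is positive and contractive in $L^\infty$. So $P\ge0$, and both $P$ and $P_t=-e^{-t\mathcal A}\mathcal A\varphi$ are bounded. By elliptic regularity, $P\in W^{2,1}_{q,\mathrm{loc}}$ for every $q<\infty$.

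Testing with $(P-\overline P)_+$ gives the following comparison principle for the smooth, positive, decaying functions $\overline P$ used below. If $P\le\overline P$ at some time, and $\cP\overline P\ge0$ afterwards wherever $P>\overline P$, then $P\le\overline P$ at all later times. The choice $\overline P=Ce^{Ct}r^{-m}$ shows that $P$ decays faster than any power of $r$, locally uniformly in $t$. We may therefore test with cut-offs of $h$, and we obtain $\int aPh=1$ for all $t$. When $n=1$, the same argument shows that $\int aPx$ is constant.

Fix $K$ and rescale time by $\tau$ and space by $\tau^{1/(2-\alpha)}$. The coefficient becomes $\tau^\sigma a$, which is comparable to $1$ near $A_K(t)$. Hence, for large $t$ and each connected component $\Gamma$ of $A_K(t)$,
\begin{equation}\label{harnack}
\sup_\Gamma P(t/2)\le C_K\inf_\Gamma P(t),\qquad\sup_\Gamma P(t)\le C_K\inf_\Gamma P(2t).
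\end{equation}
Since $\int_\Gamma ah\asymp1/b_0$, the second inequality and $\int aPh=1$ give $P\le C_Kb_0$ on $A_K(t)$. Let $S$ and $K$ be given by Lemma \ref{lem:bar} with $b=b_0$ and $m$ large. Comparison with a large multiple of $S$, starting from a large fixed time, proves (i).

By (i) and \eqref{h}, the part of $\int aPh$ outside $A_K(t)$ is at most $1/2$ if $K$ is large. Thus $\sup_{A_K(t)}P(t)\ge cb_0$. Use this at time $t/2$, and note that $A_K(t/2)\subset A_{2K}(t)$. The first inequality in \eqref{harnack} then proves (ii) when $n\ge2$, since the annuli are connected.

When $n=1$, this argument gives the bound on one component, so $\int aP|x|\ge c\tau^{1/(2-\alpha)}$. Since $\int aPx$ is constant, each half-line contributes at least $c'\tau^{1/(2-\alpha)}$ to this integral for large $t$. By (i), the contribution from outside $A_K(t)$ is less than half of that amount if $K$ is large. So $\sup_\Gamma P(t)\ge cb_0$ on both components, and \eqref{harnack} again gives (ii).

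Finally, the spectral theorem gives $\int aP_t(t)^2\le Ct^{-2}\int aP(t/2)^2$, and (i) yields the first estimate in (iii). Testing the equation with $P\Theta^j$ gives
\[
\int|\nabla P|^2\Theta^j\le C\int\left(a|P_t|P\Theta^j+aP^2\Theta^{j-1}\right),
\]
which yields the second.
\end{proof}

For $p\le p_F$, put
\[
b=\tau|\psi'|b_0=\frac{\tau^{1+\sigma}(\psi b_0)^p}{p-1}.
\]
Since $\tau J'/J$ is bounded, we have $b\le C\psi b_0$ and $|\tau b'|\le Cb$. Moreover,
\begin{equation}\label{sizes}
\tau^\kappa(\psi b_0)^2=\cR_\infty\le C\tau^{-\mu},\qquad\tau^\kappa b^2\ge c\tau^{-\mu}(\log\tau)^{-C}.
\end{equation}
Let $S$ be given by Lemma \ref{lem:bar} for this $b$ and a large $m$.

\begin{lemma}\label{lem:sub}
Let $p\le p_F$. There are $\eta,\delta>0$ such that, for all large $t$, the function $v=\eta\psi P-\delta S$ satisfies
\[
\cP v+f(v)\le-\delta\frac{aS}\tau,\qquad v\ge c\psi b_0\ \text{ on }A_2(t),\qquad\int av_t^2\le C\tau^{-\mu-2}.
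\]
Moreover, $v<0$ on $\partial\Omega$, and $v<0$ for large $|x|$, locally uniformly in $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:P} (i), $P^{p-1}\le Ca\tau^\sigma b_0^{p-1}=CaJ'$. Since $\psi^pJ'=(p-1)|\psi'|$, for small $\eta$ we get
\[
\cP(\eta\psi P)+(\eta\psi P)^p\le-\frac\eta2a|\psi'|P .
\]
On $A_K(t)$ the right-hand side is at most $-c\eta ab/\tau$, by Lemma \ref{lem:P} (ii). As $f(v)\le(\eta\psi P)^p$, Lemma \ref{lem:bar} gives the first inequality when $\delta$ is small. The other assertions follow from $b\le C\psi b_0$, \eqref{sizes}, and Lemmas \ref{lem:bar} and \ref{lem:P}, after decreasing $\delta$ if necessary.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm2} {\rm(i)}]
The upper bounds are contained in Theorem \ref{thm1}. We first find a regular solution with
\begin{equation}\label{goal}
\int au^2\ge c\cR_\infty\qquad\text{for large }t.
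\end{equation}
If $p>p_F$, then $J$ is bounded, so in Section \ref{sec:f} we can choose $\eta$ independently of $T$. Since $\tau^\sigma E=o(\cR_\infty)$, \eqref{lowf} gives \eqref{goal}.

Now let $p\le p_F$. We prescribe the data at a large time $T_0$. This is allowed because the equation is autonomous and $\cR_\infty(t+T_0)\asymp\cR_\infty(t)$. The estimates of Section 3 use the equation only on $[s,t]$, so they apply with $s=T_0$. In Steps 1--3, no constant depends on $T_0$.

\emph{Step 1: the data.}
Put $l=\mu+2$ and $L=2l+2$. Let $W\asymp\Theta^l$ be the weight of Lemma \ref{lem:W} with $k=1$ and $R=\infty$. Define
\[
z=(v-u)_+,\qquad Z(t)=\int az^2W .
\]
For the data $(\eta\psi P,0)$ at time $T_0$ we have $z(T_0)=0$. By Lemma \ref{lem:P} and \eqref{sizes}, we also have $X_L(T_0)\le C(2+T_0)^{L-\mu}$. By approximation, we can therefore choose $u(T_0)\in C_0^\infty(\Omega)$ and $u_t(T_0)=0$ such that $Z(T_0)\le1$ and $X_L(T_0)\le C(2+T_0)^{L-\mu}$. By \eqref{enmu},
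\begin{equation}\label{XL}
X_L(t)+\int_{T_0}^tD_L\le C\tau^{L-\mu}\qquad(t\ge T_0).
\end{equation}

\emph{Step 2: the error terms.}
We claim that
\begin{equation}\label{err}
\int\frac{u_t^2W}a+\int_{T_0}^t\!\!\int\left(u_t^2+|u_t||v_t|\right)W\le C\tau^{l-\mu-\theta}.
\end{equation}
The first term is at most $C\tau^{l-L-\theta}X_L$. Next, $\int au_t^2\Theta^j\le\tau^{j-L-1}D_L$ for $j\le L$. Using this with $j=l+\sigma$ and $j=2l+2\sigma$, and using Lemma \ref{lem:sub}, we get
\begin{align*}
\int\left(u_t^2+|u_t||v_t|\right)W&\le C\int au_t^2\Theta^{l+\sigma}+C\Big(\int au_t^2\Theta^{2l+2\sigma}\Big)^{1/2}\tau^{-\mu/2-1}\\
&\le C\tau^{l-\theta}\left(\tau^{-L}D_L+\tau^{-\mu-1}\right).
\end{align*}
Integrate over dyadic time intervals and apply \eqref{XL}. Since $l-\mu-\theta>0$, this proves \eqref{err}.

\emph{Step 3: comparison.}
By Lemma \ref{lem:sub}, $z(t)$ belongs to $H_0^1(\Omega)$ and has bounded support, and
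\[
\cP(v-u)+f(v)-f(u)\le-\delta aS/\tau+u_{tt}.
\]
Multiply by $2zW$. We use $(f(v)-f(u))z\ge0$ and $|z_t|\le|u_t|+|v_t|$, and we treat the derivatives of $W$ as in \eqref{E0}. By Lemma \ref{lem:W}, with $B=B(K\tau)$,
\begin{align*}
&\frac d{dt}\int(az^2-2u_tz)W+\int|\nabla z|^2W+\frac{2\delta}\tau\int aSzW\\
&\qquad\le C\tau^{l-1}\int_Baz^2+\int\left(3u_t^2+2|u_t||v_t|\right)W .
\end{align*}
Lemma \ref{lem:nash} and $\int_Baz\le C\tau^{(\kappa-l)/2}Z^{1/2}$ give
\[
C\tau^{l-1}\int_Baz^2\le\int|\nabla z|^2W+C'\tau^{l-1}\tau^{-(\kappa+l)/2}Z^{1/2}\int_Baz .
\]
On the other hand, $2\delta\tau^{-1}\int aSzW\ge c\tau^{l-1}b\int_Baz$. Hence there is $c_*>0$ such that, as long as
\begin{equation}\label{bootstrap}
Z\le c_*\tau^{l+\kappa}b^2,
\end{equation}
we have
\[
\frac d{dt}\int(az^2-2u_tz)W\le\int\left(3u_t^2+2|u_t||v_t|\right)W .
\]
Integrate this inequality and use $2|u_t|z\le\frac12az^2+2u_t^2/a$ and \eqref{err}. We find
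\begin{equation}\label{Z}
Z(t)\le C\tau^{l-\mu-\theta}.
\end{equation}
By \eqref{sizes}, if $T_0$ is large, the right-hand side of \eqref{Z} is less than half that of \eqref{bootstrap} for all $t\ge T_0$, and \eqref{bootstrap} holds strictly at $T_0$. By continuity, \eqref{Z} holds for all $t\ge T_0$.

It follows that $\int az^2\le C\tau^{-\mu-\theta}=o(\cR_\infty)$. On $A_2(t)$ we have $u\ge c\psi b_0-z$, and $\int_{A_2(t)}a(\psi b_0)^2\asymp\cR_\infty$. This proves \eqref{goal}.

\emph{Step 4: the energy.}
Let $p$ be arbitrary and let $u$ satisfy \eqref{goal}. Lemma \ref{lem:en} and the bound $Q\le C\cR_\infty$ give $X_j\le C\tau^j\cR_\infty$ for large $j$. Hence $\int aru^2\le C\tau\cR_\infty$. By \eqref{basic} and integration by parts,
\[
c\cR_\infty\le\int u^2\Delta r=-2\int u\nabla u\cdot\nabla r\le CE^{1/2}\Big(\int aru^2\Big)^{1/2}\le C(\tau E\,\cR_\infty)^{1/2}.
\]
Thus $\tau E\ge c\cR_\infty$ for large $t$.
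\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} {\rm(ii)}]
In case (f) the assertion follows from (i). In the other cases, consider the mild solutions with data $(0,g)$, where $g$ lies in the Hilbert space $\mathcal H=L^2(\Omega,r^{\lambda+\sigma}dx)\subset L^2(\Omega)$. For $j\in\mathbb N$ let
\[
F_j=\{g\in\mathcal H;\ Q[u](t)\le j\,\omega(t)\cR_\lambda(t)\ \text{ for all }t\ge j\}.
\]
By Proposition \ref{prop:ex}, $F_j$ is closed. By Proposition \ref{prop:low} and the density of $C_0^\infty(\Omega)$ in $\mathcal H$, it has empty interior. By Baire's theorem some $g$ belongs to no $F_j$, and this $g$ has the required property.
\end{proof}

\end{document}
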